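\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{teo}[equation]{Theorem}
\newtheorem{lema}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rie}{\mathcal R}
\newcommand{\M}{\mathcal M}
\newcommand{\e}{\varepsilon}
\newcommand{\dtt}{\frac{dt}{\sqrt t}}

\begin{document}

\title[A short proof of the Riesz transform characterization]
{A short proof of the Riesz transform\\
characterization of Hardy spaces\\
associated with Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dziuba\'nski and Preisner proved that the Riesz transforms
$\partial_jL^{-1/2}$ characterize the Hardy space $H^1_L$ of the
operator $L=-\Delta+V$ on $\R^d$, $d\geq 3$, when $V\geq 0$ has compact
support and lies in $L^p$ for some $p>d/2$. We give a short proof that
uses only the classical case $V=0$, the perturbation formula, and
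elementary bounds for the Gaussian. The proof works without change for
every nonnegative locally integrable potential in every dimension, and
its constants depend only on $d$.
\end{abstract}

\maketitle

\section{Introduction.}

For $t>0$ let $P_t(x)=(4\pi t)^{-d/2}\exp(-|x|^2/4t)$, and write
$P_tg=P_t*g$. \emph{We put $P_t=0$ for $t\leq 0$.} The classical Riesz
transforms of $g\in L^1(\R^d)$ are the tempered distributions
$$\Rie_jg=\lim_{\e\to 0}\Rie_j^\e g,\qquad
\Rie_j^\e g=\int_\e^{1/\e}\partial_jP_tg\,\dtt,\qquad j=1,\dots,d.$$
The limit exists because the Fourier multipliers of $\Rie^\e_j$ converge
boundedly to $i\sqrt\pi\,\xi_j/|\xi|$. By the theorem of Fefferman and
Stein \cite{FS} (see also \cite[Chapter III]{Stein}), there is
$C=C(d)$ such that for every $g\in L^1(\R^d)$,
\begin{equation}\label{classical}
C^{-1}\Big\|\sup_{t>0}|P_tg|\Big\|_1\leq
\|g\|_1+\sum_{j=1}^d\|\Rie_jg\|_1\leq
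C\Big\|\sup_{t>0}|P_tg|\Big\|_1 .
\end{equation}
Here and below $\|\cdot\|_1$ is the norm of $L^1(\R^d)$, taken to be
$+\infty$ on anything that is not an integrable function. This is the
only result on Hardy spaces that we use.

Let $0\leq V\in L^1_{\rm loc}(\R^d)$, let $L=-\Delta+V$ be defined by
its quadratic form, and let $K_t=e^{-tL}$. The Hardy space $H^1_L$
consists of the functions $f\in L^1(\R^d)$ with
$$\|f\|_{H^1_L}=\|\M f\|_1<\infty,\qquad\text{where}\quad
\M f(x)=\sup_{t>0}|K_tf(x)|.$$
The Riesz transforms of $L$, which are constant multiples of
$\partial_jL^{-1/2}$, are given by
$$R_jf=\lim_{\e\to 0}R_j^\e f,\qquad
R_j^\e f=\int_\e^{1/\e}\partial_jK_tf\,\dtt .$$
Both the derivative and the limit are taken in the sense of
distributions. Lemma \ref{lemR} shows that the limit exists for all
$f\in L^1(\R^d)$.

\begin{teo}\label{main}
Let $d\geq 1$ and $0\leq V\in L^1_{\rm loc}(\R^d)$. A function
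$f\in L^1(\R^d)$ belongs to $H^1_L$ if and only if
$R_1f,\dots,R_df\in L^1(\R^d)$. There is a constant $C>0$, depending
only on $d$, such that
\begin{equation}\label{mainineq}
C^{-1}\|f\|_{H^1_L}\leq\|f\|_1+\sum_{j=1}^d\|R_jf\|_1
\leq C\|f\|_{H^1_L}.
\end{equation}
\end{teo}

For $d\geq 3$ and compactly supported $V\in L^p(\R^d)$, $p>d/2$, this is
the main theorem of Dziuba\'nski and Preisner \cite{DP1}. Their proof
starts from the theorem of Dziuba\'nski and Zienkiewicz \cite{DZ2} that
$I-VL^{-1}$ is an isomorphism of $H^1_L$ onto $H^1(\R^d)$. It then
splits $R_j-\Rie_j(I-VL^{-1})$ into four operators, one of which
requires the $L^r$ theory of maximal singular integrals. A second proof,
valid for $d\geq 3$ and $\Delta^{-1}V\in L^\infty$, was given in
\cite{DZ3}. There $(-\Delta)^{1/2}L^{-1/2}$ is shown to be an
isomorphism of $H^1_L$ onto $H^1(\R^d)$ by means of atomic and molecular
decompositions.

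We keep from \cite{DZ2} and \cite{DP1} the plan of using the
perturbation formula to compare $K_tf$ with the heat extension of a
corrected function. The simplification comes from the choice of that
function. In place of $f-VL^{-1}f=f-\int_0^\infty VK_sf\,ds$ we take
\begin{equation}\label{defS}
Sf=f-\int_0^\infty P_sVK_sf\,ds ,
\end{equation}
so the mass absorbed by the potential at time $s$ is spread out at its
natural scale $\sqrt s$. The proof rests on the identity
\begin{equation}\label{key}
K_tf-P_tSf=\int_0^\infty (P_{t+s}-P_{t-s})VK_sf\,ds .
\end{equation}
We deduce from it that both $R_jf-\Rie_jSf$ and $\sup_t|K_tf-P_tSf|$
have $L^1$ norm at most $C\|f\|_1$. The theorem is then
\eqref{classical} applied to $Sf$. No singular integral has to be
estimated, no atoms appear, and $S$ never has to be inverted. When
$V\equiv 1$ we have $Sf=f-\psi*f$ with $\int\psi=1$, which is the kind
of correction that Goldberg \cite{G} used to pass from the local Hardy
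space to $H^1(\R^d)$.

The characterization is also known for reverse H\"older potentials
\cite{DZ0}, and under two conditions relative to a family of cubes that
cover all potentials on the line \cite{DP2}; see \cite{H} for a recent
Dunkl version. For arbitrary $V$, boundedness of $R_j$ from $H^1_L$ to
$L^1$ is in \cite{HLMMY}, and potential-free $L^1$ bounds for
$(-\Delta)^{1/2}L^{-1/2}$ are obtained in \cite{D} from the inequality
\eqref{mass} below. We have not found the first inequality of
\eqref{mainineq} in the literature for arbitrary $V$.

\section{Auxiliary estimates}

From now on $f\in L^1(\R^d)$, and $C$ denotes constants that depend only
on $d$. We first recall some standard facts. Let $X_t$ be the Brownian
motion with generator $\Delta$. The Feynman--Kac formula
\cite[Section 6]{Simon} reads
$$K_tf(x)=\mathbb E_x\big[e^{-\int_0^tV(X_u)\,du}f(X_t)\big].$$
It implies that $K_t$ has an integral kernel with
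\begin{equation}\label{dom}
0\leq K_t(x,y)\leq P_t(x-y),
\end{equation}
and it gives the perturbation formula
\begin{equation}\label{pert}
P_tf-K_tf=\int_0^tP_{t-s}VK_sf\,ds\qquad\text{a.e.}
\end{equation}
Indeed, since $V\in L^1_{\rm loc}$, for almost every starting point we
have $\int_0^tV(X_u)\,du<\infty$ almost surely, and then
$$1-e^{-\int_0^tV(X_u)\,du}
=\int_0^tV(X_{t-s})\,e^{-\int_{t-s}^tV(X_u)\,du}\,ds .$$
For $f\geq 0$, multiplying by $f(X_t)$, taking expectations, and using
the Markov property at time $t-s$ gives \eqref{pert}. Integrating
\eqref{pert} for $|f|$ over $\R^d$ and letting $t\to\infty$, we obtain
the well-known bound (cf.\ \cite[Lemma 3.10]{DZ1})
\begin{equation}\label{mass}
\int_0^\infty\|VK_sf\|_1\,ds\leq\|f\|_1 .
\end{equation}
By linearity, \eqref{pert} then holds for all $f\in L^1(\R^d)$.

It follows from \eqref{pert} and \eqref{mass} that
$\|P_tf-K_tf\|_1\to 0$ as $t\to0$. Hence $K_tf\to f$ in $L^1$ and
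$|f|\leq\M f$ a.e. Also, by \eqref{mass}, the integral in \eqref{defS}
converges absolutely in $L^1$, so
\begin{equation}\label{norms}
\|Sf\|_1\leq 2\|f\|_1,\qquad \|f\|_1\leq\|\M f\|_1 .
\end{equation}
Since $P_tSf=P_tf-\int_0^\infty P_{t+s}VK_sf\,ds$, the identity
\eqref{key} follows at once from \eqref{pert}.

For $t>2\delta>0$ we have
$K_tf(x)=\int K_\delta(x,y)\,K_{t-2\delta}K_\delta f(y)\,dy$, where
$K_\delta(x,\cdot)$ and $K_\delta f$ are in $L^2$. Thus $K_tf(x)$, like
$P_tSf(x)$, is continuous in $t>0$. We may therefore take all suprema
over rational $t$, and null sets depending on $t$ do no harm.

Finally, for $r>0$ the heat kernel satisfies
\begin{align}
\|\partial_jP_r\|_1+r\|\partial_r\partial_jP_r\|_1
&\leq Cr^{-1/2},\label{heat1}\\
P_r(x)+r|\partial_rP_r(x)|
&\leq C\phi_r(x),\qquad \phi_r(x)=r\,(r+|x|^2)^{-1-d/2}.\label{heat2}
\end{align}
Both bounds are clear for $r=1$ and follow for all $r$ by scaling. Note
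that $\|\phi_r\|_1=\|\phi_1\|_1<\infty$.

\begin{lema}\label{lemR}
The limit $R_jf$ exists in the sense of distributions, and
$$\|R_jf-\Rie_jSf\|_1\leq C\|f\|_1 .$$
\end{lema}

\begin{proof}
Let $s>0$. By \eqref{heat1}, the norm
$\|\partial_j(P_{t+s}-P_{t-s})\|_1$ is at most $C|t-s|^{-1/2}$ for
$0<t\leq 2s$. For $t>2s$ it is at most
$\int_{t-s}^{t+s}\|\partial_r\partial_jP_r\|_1\,dr\leq Cst^{-3/2}$.
Substituting $t=s\tau$, we get
$$\int_0^\infty\|\partial_j(P_{t+s}-P_{t-s})\|_1\,\dtt
\leq C\int_0^2\frac{d\tau}{\sqrt{\tau|\tau-1|}}
+C\int_2^\infty\frac{d\tau}{\tau^2}\leq C$$
uniformly in $s$. Together with \eqref{mass}, this shows that
$$\int_0^\infty\!\!\int_0^\infty
\partial_j(P_{t+s}-P_{t-s})VK_sf\,ds\,\dtt$$
converges absolutely in $L^1$ and has norm at most $C\|f\|_1$. By
\eqref{key} and Fubini's theorem, the part of this integral where
$\e<t<1/\e$ equals the distribution $R_j^\e f-\Rie_j^\e Sf$. Now let
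$\e\to0$.
\end{proof}

\begin{lema}\label{lemD}
We have
$\displaystyle\Big\|\sup_{t>0}|(P_t-K_t)K_tf|\Big\|_1\leq C\|f\|_1$.
\end{lema}

\begin{proof}
By \eqref{dom}, the operators $K_t$ and $P_t-K_t$ preserve positivity,
so we may assume that $f\geq0$. Let $2a\leq t\leq 4a$. Then
$t-a\leq 7a-t\leq 5(t-a)$, so $P_{t-a}(x)\leq 5^{d/2}P_{7a-t}(x)$ and
$$K_tf\leq P_{t-a}K_af\leq 5^{d/2}P_{7a-t}K_af .$$
We apply $P_t-K_t$ and use
$K_tP_{7a-t}K_af\geq K_tK_{7a-t}K_af=K_{8a}f$ to obtain
$$0\leq (P_t-K_t)K_tf\leq 5^{d/2}\big(P_{7a}K_af-K_{8a}f\big).$$
The right side does not depend on $t$, and its integral equals
$5^{d/2}(\|K_af\|_1-\|K_{8a}f\|_1)$. Taking $a=2^k$ and summing, we get
a telescoping series:
$$\Big\|\sup_{t>0}(P_t-K_t)K_tf\Big\|_1
\leq 5^{d/2}\sum_{k\in\mathbb Z}
\big(\|K_{2^k}f\|_1-\|K_{2^{k+3}}f\|_1\big)
\leq 3\cdot 5^{d/2}\|f\|_1.\qedhere$$
\end{proof}

\begin{lema}\label{lemM}
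We have
$\displaystyle\Big\|\sup_{t>0}|K_tf-P_tSf|\Big\|_1\leq C\|f\|_1$.
\end{lema}

\begin{proof}
Formula \eqref{pert}, applied to $K_tf$, says that
$\int_t^{2t}P_{2t-s}VK_sf\,ds=(P_t-K_t)K_tf$. Hence \eqref{key} at time
$2t$ can be written as
\begin{equation}\label{split}
K_{2t}f-P_{2t}Sf=
\int_0^\infty\big(P_{2t+s}-\mathbf 1_{\{s<t\}}P_{2t-s}\big)VK_sf\,ds
-(P_t-K_t)K_tf .
\end{equation}
Lemma \ref{lemD} takes care of the last term. For the integral we use
\eqref{heat2}. If $s\geq t$, then $s\leq 2t+s\leq 3s$, and so
$P_{2t+s}\leq C\phi_s$. If $s<t$, then $2t-s>s$, and so
$$|P_{2t+s}(x)-P_{2t-s}(x)|\leq 2s\sup_{r>s}|\partial_rP_r(x)|
\leq C\phi_s(x).$$
Thus, for every $t$, the integral in \eqref{split} is bounded in modulus
by $C\int_0^\infty\phi_s*|VK_sf|\,ds$. By \eqref{mass}, this function
has $L^1$ norm at most $C\|f\|_1$.
\end{proof}

\section{Proof of the main theorem}

Let $f\in L^1(\R^d)$. All the inequalities below hold in $[0,\infty]$.
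Lemma \ref{lemM}, the classical estimate \eqref{classical} for $g=Sf$,
and then Lemma \ref{lemR} with \eqref{norms} give
\begin{align*}
\|\M f\|_1&\leq C\|f\|_1+\Big\|\sup_{t>0}|P_tSf|\Big\|_1\\
&\leq C\Big(\|f\|_1+\|Sf\|_1+\sum_{j=1}^d\|\Rie_jSf\|_1\Big)
\leq C\Big(\|f\|_1+\sum_{j=1}^d\|R_jf\|_1\Big).
\end{align*}
The same steps in the opposite order give
\begin{align*}
\|f\|_1+\sum_{j=1}^d\|R_jf\|_1
&\leq C\|f\|_1+\sum_{j=1}^d\|\Rie_jSf\|_1
\leq C\Big(\|f\|_1+\Big\|\sup_{t>0}|P_tSf|\Big\|_1\Big)\\
&\leq C\big(\|f\|_1+\|\M f\|_1\big)\leq C\|\M f\|_1 ,
\end{align*}
where the last inequality uses \eqref{norms}. This proves
\eqref{mainineq}. In particular, $\M f$ is integrable exactly when all
the $R_jf$ are. \qed

\end{document}
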